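\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\frp}{\mathbin{\Box}}
\newcommand{\ot}{\otimes}
\newcommand{\sm}{\setminus}
\newcommand{\ph}{\varphi}
\newcommand{\tr}{\mathrm T}
\newcommand{\li}{\mathrm L}
\DeclareMathOperator{\Cotor}{Cotor}

\begin{document}
\title{The matroid-minor Hopf algebra over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crapo and Schmitt found bases for the primitive elements of the
matroid-minor Hopf algebra $H$ in characteristic zero. We determine the
primitive elements over every commutative ring; over a field of
characteristic $p$ one must add exactly the uniform matroids of size
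$p^j$, for $j\geq1$. More generally, we compute the whole cobar
cohomology of $H$, and give a presentation of the dual algebra that
takes the place of cofreeness. We obtain closed formulas, free of
M\"obius functions, for the primitive basis and, in characteristic zero,
for the entire cofree basis. We also express the coproduct of labeled
matroids in the two M\"obius bases of Crapo and Schmitt.
\end{abstract}

\maketitle

\section{Introduction}

A combinatorial Hopf algebra is usually defined over the integers, by
counting the ways of cutting an object in two, and is then studied
through a change of basis that simplifies the coproduct. In the best
cases this change of basis is M\"obius inversion over a natural partial
order, the coproduct becomes deconcatenation of words, and the primitive
elements can be read off. Aguiar and Sottile \cite{as} analyzed the Hopf
algebra of permutations in this way, and Sanchez \cite{sa} has traced
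the success of the method to a Galois connection between the coproduct
and a suitable product.

Matroids come close to this pattern without fitting it. The
\emph{matroid-minor coalgebra} $C$ has labeled matroids as basis, and
coproduct $\delta(M)=\sum_A M|A\ot M/A$; passing to isomorphism classes
gives Schmitt's \emph{matroid-minor Hopf algebra} $H$ \cite{sc}. Crapo
and Schmitt introduced the free product of matroids \cite{fpm}, and used
it to prove that $H$ is cofree over a field of characteristic zero
\cite{fsa,uft}. In \cite{prim} they defined bases $\{w_M\}$ and
$\{r_M\}$ of $C$ by M\"obius inversion over the weak order, and showed
that in either one the elements indexed by irreducible matroids form a
basis for the primitive elements of $C$. In characteristic zero, the
images $p_M$ of these $r_M$ form a basis for the space $P(H)$ of
primitive elements of $H$. This last statement fails in positive
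characteristic, where, as far as we know, $P(H)$ has not been
determined.

In this article we remove the hypothesis on the coefficients. Over any
commutative ring $K$,
$$
P(H)\;=\;\bigoplus_{M\text{ irreducible}}K\,p_M\;\oplus
\bigoplus_{p\text{ prime},\ j\geq1}\ \bigoplus_{r=0}^{p^j}\,
\{a\in K: pa=0\}\,U_{r,p^j}
$$
(Corollary \ref{cor:prim}). This is the case of degree one of Theorem
\ref{thm:cotor}, which computes the cobar cohomology of $H$ in all
degrees: apart from the $p_M$, it consists of one copy of the cohomology
of the additive group for each possible rank. In particular, $H$ is
never cofree in positive characteristic. Theorem \ref{thm:pres} replaces
cofreeness by a presentation of the dual algebra, valid over
$\mathbb Z$.

We also take up three problems from the last section of \cite{prim}.
Theorem \ref{thm:cop} gives the coproduct of $C$ in the basis $\{w_M\}$,
and hence in the basis $\{r_M\}$. Theorem \ref{thm:formula} gives a
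closed formula for each primitive element $r_M$, and thus for the
M\"obius function values that are its coefficients, with no reference to
the weak order. Theorem \ref{thm:cofree} gives every element of the
cofree basis of $H$ in characteristic zero, whether indexed by an
irreducible matroid or not.

\section{Free products and flags}

Throughout, $K$ is a commutative ring with unit. We write $M(S)$ for a
matroid on a finite set $S$, with rank function $\rho_M$, rank $\rho(M)$
and nullity $\nu(M)=|S|-\rho(M)$. For $A\subseteq B\subseteq S$, we put
$M(A,B)=(M|B)/A$. In the \emph{weak order}, $M\leq N$ means that $M$ and
$N$ have the same ground set and rank, and $\rho_M\leq\rho_N$. If $M<N$,
then $N$ has more bases than $M$. The \emph{truncation} $\tr M$ and the
\emph{lift} $\li M$ are given by
$$
\rho_{\tr M}(A)=\min\{\rho_M(A),\rho(M)-1\}\quad\text{and}\quad
\rho_{\li M}(A)=\min\{|A|,\rho_M(A)+1\},
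$$
except that $\tr M=M$ when $\rho(M)=0$. We denote a single isthmus by
$I$ and a single loop by $Z$.

The facts in this section come from \cite{uft}. The \emph{free product}
of matroids $P(U)$ and $Q(V)$ on disjoint sets has rank function
\begin{equation}\label{eq:rank}
\rho_{P\frp Q}(A)=\min\{\rho_P(A\cap U)+|A\sm U|,\ \rho(P)+\rho_Q(A\sm U)\}.
\end{equation}
It is associative, and order-preserving in each argument. For
$A\subseteq U$ and $B\subseteq V$,
\begin{equation}\label{eq:minors}
\begin{aligned}
(P\frp Q)|(A\cup B)&=(P|A)\frp\li^{\rho(P/A)}(Q|B),\\
(P\frp Q)/(A\cup B)&=\tr^{\nu(Q|B)}(P/A)\frp(Q/B).
\end{aligned}
\end{equation}
A nonempty matroid is \emph{reducible} if it is a free product of two
nonempty matroids, and \emph{irreducible} otherwise. We often omit the
symbol $\frp$ between isomorphism classes; thus the uniform matroid
$U_{r,n}$ is $I^rZ^{n-r}$. Irreducible matroids other than $I$ and $Z$
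will be called \emph{large}.

For $U\subseteq S$, put $\ph_UM=(M|U)\frp(M/U)$. Then $M\leq\ph_UM$, and
$U$ is a \emph{free separator} of $M$ if equality holds. The matroids
$M$ and $\ph_UM$ assign the same ranks to the sets comparable with $U$,
and these ranks determine $\ph_UM$. Every $\ph_U$ is idempotent and
fixes the uniform matroids.

A \emph{flag} is a chain $F=\{S_1\subset\dots\subset S_{k-1}\}$,
possibly empty, of nonempty proper subsets of $S$. We put
$S_0=\emptyset$ and $S_k=S$, and call the sets $S_i\sm S_{i-1}$ the
\emph{blocks} of $F$. By \eqref{eq:minors}, the operators $\ph_U$ and
$\ph_V$ commute when $U\subseteq V$, and the composite
$\ph_F=\prod_{U\in F}\ph_U$ takes $M$ to
$M(S_0,S_1)\frp\cdots\frp M(S_{k-1},S_k)$. Induction on $k$, using
\eqref{eq:rank}, gives
\begin{equation}\label{eq:flag}
\rho_{\ph_FM}(A)=\min_{1\leq i\leq k}
\bigl\{\rho_M(S_{i-1}\cup(A\cap S_i))+|A\sm S_i|\bigr\}.
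\end{equation}
Factorizations of $M$ into nonempty matroids correspond to flags of free
separators.

\begin{thm}[{\cite[Section 6]{uft}}]\label{thm:uft}
Under free product, the isomorphism classes of matroids form a free
monoid on the irreducible classes. Every nonempty matroid $M$ has a
unique factorization $B_1\frp\cdots\frp B_k$ into nonempty matroids,
each irreducible or uniform, in which no product $B_i\frp B_{i+1}$ is
uniform. Each member of the corresponding flag is comparable with every
free separator of $M$.
\end{thm}

These are the \emph{primary factorization} and the \emph{primary flag}
of $M$. The primary flag is nonempty when $M$ is reducible and not
uniform.

\section{The coproduct in the M\"obius bases}

Let $C_S$ be the free $K$-module on the matroids with ground set $S$,
and let $C=\bigoplus_SC_S$, where $S$ runs over the finite subsets of a
fixed infinite set. Let $\mathcal R_M$ be the poset consisting of $M$
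and the reducible matroids above it. The bases of \cite{prim} are
$$
w_M=\sum_{N\geq M}\mu(M,N)\,N\qquad\text{and}\qquad
r_M=\sum_{N\in\mathcal R_M}\mu_{\mathcal R}(M,N)\,N,
$$
where $\mu$ and $\mu_{\mathcal R}$ are the M\"obius functions of the
weak order and of $\mathcal R_M$. The following lemma measures the
failure of $\delta$ and $\frp$ to form a Galois connection in the sense
of \cite{sa}.

\begin{lem}\label{lem:galois}
Let $P(U)$ and $Q(V)$ be disjoint, and let $M$ be a matroid on
$U\cup V$. The following conditions are mutually exclusive, and
$M\leq P\frp Q$ if and only if one of them holds:
\begin{enumerate}
\item[(i)] $M|U\leq P$ and $M/U\leq Q$;
\item[(ii)] $\rho(P)>0$, $\nu(Q)>0$ and $M\leq\tr P\frp\li Q$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\rho_M(A)\leq\rho_M(A\cap U)+|A\sm U|$ and
$\rho_M(A)\leq\rho_M(A\cup U)$, Equation \eqref{eq:rank} shows that
$M\leq P\frp Q$ if and only if
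\begin{equation}\label{eq:below}
\rho(M)=\rho(P)+\rho(Q),\quad \rho_M(A)\leq\rho_P(A),\quad
\rho_M(U\cup B)\leq\rho(P)+\rho_Q(B),
\end{equation}
for all $A\subseteq U$ and $B\subseteq V$. These conditions imply
$\rho_M(U)\leq\rho(P)$, and (i) says that they hold with
$\rho_M(U)=\rho(P)$. If they hold with $\rho_M(U)<\rho(P)$, then
$\rho(P)>0$ and $\rho(Q)<\rho(M/U)\leq|V|$. When $\rho(P)$ and $\nu(Q)$
are positive, replacing $(P,Q)$ by $(\tr P,\li Q)$ adds to
\eqref{eq:below} the conditions $\rho_M(A)\leq\rho(P)-1$ and
$\rho_M(U\cup B)\leq\rho(P)-1+|B|$, which together amount to
$\rho_M(U)<\rho(P)$. Hence (ii) says that \eqref{eq:below} holds with
$\rho_M(U)<\rho(P)$.
\end{proof}

\begin{thm}\label{thm:cop}
For every matroid $M$,
$$
\delta(w_M)\;=\sum_{P\frp Q=M}w_P\ot w_Q\;-
\sum_{\substack{\tr P\frp\li Q=M\\ \rho(P)>0,\ \nu(Q)>0}}w_P\ot w_Q,
$$
and no term occurs in both sums.
\end{thm}
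\begin{proof}
Fix disjoint $P(U)$ and $Q(V)$. Since $N=\sum_{N'\geq N}w_{N'}$, the
coefficient of $w_P\ot w_Q$ in $\delta(N)$ is $1$ if $N$ is a matroid on
$U\cup V$ with $N|U\leq P$ and $N/U\leq Q$, and is $0$ otherwise. By
Lemma \ref{lem:galois}, this is the coefficient of $w_{P\frp Q}$ in $N$,
minus that of $w_{\tr P\frp\li Q}$ when $\rho(P)$ and $\nu(Q)$ are
positive. By linearity we may replace $N$ by $w_M$. The last assertion
holds because $\tr P\neq P$ in the second sum.
\end{proof}

In particular, $w_M$ is primitive when $M$ is irreducible. For nonempty
$M$, write $\bar\delta(M)=\delta(M)-M\ot1-1\ot M$, where $1$ is the
empty matroid. It is shown in \cite[Section 5]{prim} that $r_M-w_M$ is a
combination of elements $w_N$ with $N$ irreducible, and that
$w_P=r_P+\sum\mu(P,N)\,r_N$, summed over the irreducible $N>P$. Hence
$\bar\delta(r_M)=\bar\delta(w_M)$, and substituting for $w_P$ and $w_Q$
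in Theorem \ref{thm:cop} gives the coproduct in the basis $\{r_M\}$.

\section{A formula for the primitive elements}

Fix a set $S$ of size $n\geq2$, and extend each $\ph_U$ linearly to
$C_S$. Since $\ph_UM$ determines $M|U$ and $M/U$, an element $x\in C_S$
is primitive if and only if $\ph_Ux=0$ for all nonempty proper subsets
$U$. We solve these equations in two steps, beginning with the operators
$$
c_e=\ph_{\{e\}}\qquad\text{and}\qquad d_e=\ph_{S\sm e},\qquad e\in S.
$$
By \eqref{eq:flag}, if $M$ has rank $r$, then
\begin{equation}\label{eq:cd}
\begin{aligned}
\rho_{c_eM}(A)&=\min\{|A|,\ \rho_M(A\cup e)\},\\
\rho_{d_eM}(A)&=\min\{r,\ \rho_M(A\sm e)+|A\cap\{e\}|\}.
\end{aligned}
\end{equation}
Let $\overline M$ denote $M$ minus the uniform matroid of rank $r$ on
$S$, and let $C^0_S$ be the span of the elements $\overline M$. Since
$\ph_U\overline M=\overline{\ph_UM}$, this module is stable under every
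$\ph_U$.

\begin{lem}\label{lem:gamma}
The signed sum of alternating words
$$
\gamma_e=1-c_e-d_e+c_ed_e+d_ec_e-c_ed_ec_e-d_ec_ed_e+\cdots
$$
is finite on $C^0_S$. The operators $\gamma_e$ commute, and their
product $\Gamma=\prod_{e\in S}\gamma_e$ satisfies
$c_e\Gamma=d_e\Gamma=0$, for all $e\in S$.
\end{lem}
\begin{proof}
By \eqref{eq:cd} and induction, $(c_ed_e)^kM$ has rank function
$\min\{r,|A|,\rho_M(A\sm e)+k\}$, for $k\geq1$. Hence every alternating
word of length greater than $2r$ annihilates $\overline M$. Pairing each
word $\omega$ not beginning with $c_e$ with the word $c_e\omega$ shows
that $c_e\gamma_e=0$; similarly $d_e\gamma_e=0$.

Now let $e\neq f$. The rank functions of $c_ec_fM$ and $d_ed_fM$ are
$$
\min\{|A|,\rho_M(A\cup\{e,f\})\}\quad\text{and}\quad
\min\{r,\rho_M(A\sm\{e,f\})+|A\cap\{e,f\}|\},
$$
which are symmetric in $e$ and $f$. Also $c_e$ commutes with $d_f$,
because $\{e\}\subseteq S\sm f$. Hence $\gamma_e$ and $\gamma_f$
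commute, and the lemma follows.
\end{proof}

The second step uses the sum over all flags
$$
\Theta=\sum_F(-1)^{|F|}\ph_F.
$$
Up to sign this is Takeuchi's antipode formula \cite{ta}, with free
product as multiplication. For the bialgebras of Loday and Ronco
\cite{lr} such a sum is itself a projection onto the primitive elements.
For matroids we have the following substitute.

\begin{pro}\label{pro:theta}
If $x\in C_S$ satisfies $c_ex=d_ex=0$ for all $e\in S$, then $\Theta x$
is primitive.
\end{pro}
\begin{proof}
All the operators preserve rank, so we may assume that $x$ is a
combination of matroids of rank $r$. Fix a nonempty proper subset $U$,
with complement $V$. We must show that $\ph_U\Theta x=0$.

Suppose that a block $Y\sm X$ of a flag $F$, lying between consecutive
members $X\subset Y$ of $F\cup\{\emptyset,S\}$, meets both $U$ and $V$.
Let $W=X\cup(Y\cap U)$. We claim that
$\ph_U\ph_{F\cup\{W\}}=\ph_U\ph_F$. It suffices to compare the two
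instances of \eqref{eq:flag} for $A$ comparable with $U$. Adding $W$
replaces the term $\rho_M(X\cup(A\cap Y))+|A\sm Y|$ by the two terms
$$
\rho_M(X\cup(A\cap W))+|A\sm W|\quad\text{and}\quad
\rho_M(W\cup(A\cap Y))+|A\sm Y|.
$$
Each is at least the old term. The first equals it if $A\subseteq U$,
and the second equals it if $A\supseteq U$. This proves the claim.

If $V\notin F$, then some block of $F$ either meets both $U$ and $V$, or
lies in $U$ and is immediately followed by a block lying in $V$. Take
the first such block. In the former case split it as above, and in the
latter case merge it with its successor. This is an involution on the
flags not containing $V$, and it changes $|F|$ by one. By the claim,
these flags contribute zero to $\ph_U\Theta$.

Now let $V\in F$, so that $\ph_U\ph_F=\ph_U\ph_V\ph_F$. The matroid
$\ph_U\ph_VM$ is determined by the ranks
$$
\rho_{\ph_VM}(A)=
\begin{cases}
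\min\{|A|,\ \rho_M(A\cup V)\},&\text{if }A\subseteq U,\\
\min\{\rho_M(A\cap V)+|U|,\ r\},&\text{if }A\supseteq U.
\end{cases}
$$
If $r\leq|U|$, the second expression equals $r$. Choose $e$ in the first
block of $F$, so that $e\in V$. Then $c_e$ does not alter the first
expression, and it commutes with $\ph_F$. Hence
$$
\ph_U\ph_Fx=\ph_U\ph_Vc_e\ph_Fx=\ph_U\ph_V\ph_Fc_ex=0.
$$
If $r\geq|U|$, the first expression equals $|A|$, because
$\rho_M(A\cup V)\geq r-|U\sm A|$. The same argument then applies with
$d_e$ in place of $c_e$, for $e$ in the last block of $F$.
\end{proof}

\begin{thm}\label{thm:formula}
For every matroid $M$ on $S$,
$$
\Theta\,\Gamma\,\overline M=
\begin{cases}
r_M,&\text{if $M$ is irreducible},\\
0,&\text{if $M$ is reducible}.
\end{cases}
$$
The elements $r_M$, for $M(S)$ irreducible, form a basis for the
primitive elements of $C_S$ over any ring $K$.
\end{thm}
\begin{proof}
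First observe that a primitive combination $x$ of reducible matroids is
zero. For otherwise let $N$ be minimal in the support of $x$, and let
$U$ be a nonempty proper free separator of $N$. Since $\ph_UN'=N$
implies $N'\leq N$, the coefficient of $N$ in $\ph_Ux$ equals its
coefficient in $x$, a contradiction.

By Lemma \ref{lem:gamma} and Proposition \ref{pro:theta}, the element
$y_M=\Theta\Gamma\overline M$ is primitive. It equals $M$ plus a
combination of reducible matroids, since uniform matroids on $S$ are
reducible, as are all $\ph_UN$ with $U\neq\emptyset,S$. Hence $y_M=0$ if
$M$ is reducible. If $M$ is irreducible, then $r_M$ is a primitive
element of the same form, by the previous section, and so $r_M=y_M$.
Finally, if $x=\sum a_MM$ is primitive, then the observation shows that
$x=\sum a_Mr_M$, summed over the irreducible $M$. These $r_M$ are
clearly independent.
\end{proof}

Thus, for irreducible $M$ of rank $r$, all the values
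$\mu_{\mathcal R}(M,N)$ are obtained from one signed sum of at most
$n^n(4r+1)^n$ terms $\overline N$, each given explicitly by
\eqref{eq:flag} and \eqref{eq:cd}. By contrast, the number of matroids
on $S$ is doubly exponential in $n$ \cite{kn}.

\begin{exa}\label{exa:D}
Let $D$ consist of two double points $ab$ and $cd$. Then $P_1=c_aD$ and
$P_2=d_aD$ are the three-point lines with double point $ab$ and $cd$,
respectively, and all longer words take $D$ to $U_{2,4}$. Hence
$\gamma_a\overline D=D-P_1-P_2+U_{2,4}$. This element is already
primitive, so the remaining operators fix it, and we recover the element
$r_D$ of \cite{prim}.
\end{exa}

\section{Primitive elements over an arbitrary ring}

Let $H=\bigoplus_nH_n$ be the free $K$-module on the isomorphism classes
of matroids, graded by size, and let $\pi\colon C\to H$ be the natural
coalgebra map. In $H$ we do not distinguish a matroid from its class.
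For irreducible $M$, put $p_M=\pi(r_M)$. This element is primitive, and
equals $M$ plus a combination of reducible classes.

The \emph{cobar complex} $\Omega(H)$ has
$(\bigoplus_{n>0}H_n)^{\ot k}$ in degree $k$, with differential
$$
d(x_1\ot\cdots\ot x_k)=\sum_{i=1}^k(-1)^{i-1}
x_1\ot\cdots\ot\bar\delta(x_i)\ot\cdots\ot x_k.
$$
Its cohomology is the algebra $\Cotor(H)$, and $\Cotor^1(H)=P(H)$. A
subscript $n$ indicates the component of total size $n$. This complex
differs from the deletion and contraction complexes studied in
\cite{bbz}, whose differentials change the size.

We compare $H$ with the binomial coalgebra $K[z]$, in which
$\delta(z^n)=\sum_i\binom ni z^i\ot z^{n-i}$. Since
$\rho(M|A)+\rho(M/A)=\rho(M)$, there is a map of differential graded
algebras $\chi\colon\Omega(H)\to\Omega(K[z])\ot K[t]$, given by
$$
\chi(M_1\ot\cdots\ot M_k)=(z^{n_1}\ot\cdots\ot z^{n_k})\,
t^{\rho(M_1)+\cdots+\rho(M_k)},
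$$
where $n_i$ is the size of $M_i$. Let $K[t]_{\leq n}$ denote the
polynomials of degree at most $n$. The next proof filters the complex by
leading terms, in the manner of Priddy \cite{pr}.

\begin{thm}\label{thm:cotor}
For every commutative ring $K$ and all $k,n\geq1$, the map
$$
\chi\colon\Cotor^k(H)_n\longrightarrow\Cotor^k(K[z])_n\ot K[t]_{\leq n}
$$
is a split surjection. It is an isomorphism for $k\geq2$. For $k=1$, its
kernel has as basis the elements $p_X$, where $X$ runs over the large
irreducible classes of size $n$.
\end{thm}
\begin{proof}
The case $n=1$ is clear, so let $n\geq2$. A sequence of nonempty
matroids on disjoint sets is equivalent to a pair $(M,F)$, where $M$ is
their free product and $F$ is a flag of free separators of $M$. Hence
$\Omega(H)_n$ has as basis the isomorphism classes $[M,F]$ of such pairs
of size $n$, with $[M,F]$ in degree $|F|+1$, and
$$
d[M,F]=\sum_U(-1)^{i(F,U)}\,[\ph_UM,\,F\cup\{U\}].
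$$
Here $U$ runs over the sets not in $F$ for which $F\cup\{U\}$ is a flag,
and $i(F,U)$ is the number of members of $F$ properly contained in $U$.

Let $\Omega'$ and $\Omega''$ be spanned by the classes $[M,F]$ with $M$
reducible and $M$ uniform, respectively. These are subcomplexes, and
$\Omega''\subseteq\Omega'$. If $X$ is irreducible, then it occurs only
with the empty flag, and $p_X$ is a cocycle congruent to $[X,\emptyset]$
modulo $\Omega'$. Therefore
\begin{equation}\label{eq:split}
\Omega(H)_n=\Omega'\oplus\bigoplus_XK\,p_X
\end{equation}
as complexes. Moreover $\chi(p_X)=0$, since $r_X\in C^0_S$ by Theorem
\ref{thm:formula}.

We claim that $\Omega'/\Omega''$ is acyclic. Filter it by the number of
bases of $M$. In the associated graded complex, the differential $d_0$
retains only the terms in which $U$ is a free separator of $M$. As $M$
is reducible and not uniform, its primary flag has a least member $Y$.
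Put
$$
h[M,F]=
\begin{cases}
(-1)^{i(F,Y)}\,[M,F\sm\{Y\}],&\text{if }Y\in F,\\
0,&\text{otherwise}.
\end{cases}
$$
This is well defined on isomorphism classes, because isomorphisms
preserve primary flags. By Theorem \ref{thm:uft}, the set $Y$ is
comparable with every free separator. Thus the flags of free separators
form a cone with apex $Y$, and $h$ is the usual contraction of its
augmented cochain complex. Hence $d_0h+hd_0=1$. The filtration is
finite, so the claim follows.

Finally, a class $[U_{r,n},F]$ is determined by $r$ and the sequence of
block sizes of $F$, both of which are arbitrary. So $\chi$ maps
$\Omega''$ isomorphically onto $\Omega(K[z])_n\ot K[t]_{\leq n}$.
Together with \eqref{eq:split} and the claim, this proves the theorem.
\end{proof}

Since $\chi$ is multiplicative, and injective in degrees at least two,
the theorem also determines the product in $\Cotor(H)$.

\begin{cor}\label{cor:prim}
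The module $P(H)$ is the direct sum of the free module with basis
$\{p_M: M\text{ irreducible}\}$ and the modules
$\{a\in K:pa=0\}\,U_{r,p^j}$, for $p$ prime, $j\geq1$ and
$0\leq r\leq p^j$.
\end{cor}
\begin{proof}
In size one, $p_I=I$ and $p_Z=Z$. For $n\geq2$, the preceding proof
shows that $P(H)_n$ is the direct sum of the $Kp_X$ and the cocycles of
degree one in $\Omega''$. The latter are the sums $\sum_ra_rU_{r,n}$
with $\binom ni a_r=0$, for all $r$ and all $0<i<n$. The greatest common
divisor of these binomial coefficients is $p$ if $n$ is a power of a
prime $p$, and is $1$ otherwise.
\end{proof}

The algebra $\Cotor(K[z])$ is the cohomology of the additive group,
which is well known when $K$ is a field of characteristic $p$
\cite[I.4.27]{ja}. For $p=2$, it is a polynomial algebra on classes of
degree one and sizes $2^j$, for $j\geq0$. For odd $p$, it is the tensor
product of an exterior algebra on classes of degree one and sizes $p^j$,
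for $j\geq0$, with a polynomial algebra on classes of degree two and
sizes $p^j$, for $j\geq1$. A cofree coalgebra has no cohomology above
degree one, so we obtain the following.

\begin{cor}
If $K$ is a field of characteristic $p$, then $P(H)$ has as basis the
$p_M$, for $M$ irreducible, together with the uniform matroids of size
$p^j$, for $j\geq1$. Moreover $\Cotor^k(H)\neq0$ for every $k$, and $H$
is not cofree.
\end{cor}

\section{The dual algebra}

The graded dual $H^*$ consists of the $K$-valued matroid invariants of
finite support, with product $(fg)(M)=\sum_Af(M|A)\,g(M/A)$. Up to
reversal of the product, it is the Hall algebra of matroids \cite{ejs}.
For $n\geq1$ and $0\leq r\leq n$, let $E_{r,n}$ be the indicator
function of the matroids of rank $r$ and size $n$. For each large
irreducible class $X$, let $X^*$ be its indicator function. Counting the
subsets of size $a$ gives
\begin{equation}\label{eq:rel}
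\sum_{i+j=r}E_{i,a}E_{j,b}=\binom{a+b}{a}E_{r,a+b},
\qquad a,b\geq1,\quad 0\leq r\leq a+b.
\end{equation}

\begin{thm}\label{thm:pres}
Over every commutative ring $K$, the algebra $H^*$ is generated by the
elements $E_{r,n}$ and $X^*$, subject only to the relations
\eqref{eq:rel}.
\end{thm}
\begin{proof}
Call a word in the generators \emph{normal} if it has no consecutive
pair $E_{i,a}E_{j,b}$ with $i=a$ or $j=0$. In such a pair, $i$ is as
large as possible for the given $a$, $b$ and $i+j$. So \eqref{eq:rel}
rewrites a word that is not normal in terms of a shorter word and words
of the same length that are lexicographically smaller in the indices
$i$. By induction, the normal words span the algebra defined by the
presentation. It remains to show that they form a basis of $H^*$.

The product $U_{i,a}\frp U_{j,b}$ is uniform exactly when $i=a$ or
$j=0$. Hence, on replacing $U_{r,n}$ by $E_{r,n}$ and $X$ by $X^*$, the
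primary factorizations $M=B_1\frp\cdots\frp B_k$ of the isomorphism
classes correspond bijectively to the normal words. Let $f_M\in H^*$ be
the word corresponding to $M$. Then $f_M(N)$ counts the flags $F$ for
which the $i$th minor of $N$ is isomorphic to $B_i$ when $B_i$ is not
uniform, and has the size and rank of $B_i$ when $B_i$ is uniform. For
such a flag, $N\leq\ph_FN\leq M'$ for some $M'\cong M$. Thus $f_M(N)=0$
unless $N\cong M$ or $N$ has fewer bases than $M$.

If $N=M$, then both inequalities are equalities, so $F$ consists of free
separators. These have the same sizes as the members of the primary
flag, and are comparable with them, so $F$ is the primary flag. Hence
$f_M(M)=1$. The matrix $(f_M(N))$ is therefore unitriangular in each
size.
\end{proof}

When $K$ contains $\mathbb Q$, the relations \eqref{eq:rel} say just
that $\sum_rE_{r,n}t^r=(E_{0,1}+tE_{1,1})^n/n!$. The algebra $H^*$ is
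then free on the irreducible classes, which is the theorem of
\cite{uft}.

\section{The cofree basis in characteristic zero}

Suppose now that $K$ contains $\mathbb Q$. Define $\Phi(M)=\sum_F\ph_FM$
in $H$, where the sum is over the flags whose minors $M(S_{i-1},S_i)$
are all irreducible. The map $\Phi$ is bijective, and the coproduct of
$p_M=\Phi^{-1}(M)$ is given by deconcatenation of the word $M$
\cite{uft}. For irreducible $M$, this agrees with our earlier notation
\cite{prim}. We compute $p_M$ for all $M$.

Extend $\frp$, $\tr$ and $\li$ linearly to $H$. As in the last section
of \cite{uft}, give $H\ot H$ the twisted product
$$
(P\ot Q)(P'\ot Q')=(P\frp\li^{\rho(Q)}P')\ot(\tr^{\nu(P')}Q\frp Q').
$$
By \eqref{eq:minors}, the product of $M|A\ot M/A$ and $N|B\ot N/B$ is
the term of $\delta(M\frp N)$ indexed by $A\cup B$. Every $P\ot Q$ has
the form $M|A\ot M/A$, so this product is associative, and
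$\delta(x\frp y)=\delta(x)\delta(y)$.

Let $H^0$ be the span of the differences of two classes having the same
size and rank. It contains $p_X$ for every large $X$, and has no
components of rank zero or nullity zero. For $y\in H^0$ and a matroid
$N$ of size $m$,
\begin{equation}\label{eq:braid}
(1\ot N)(y\ot1)=\li^{\rho(N)}y\ot Z^m,\qquad
(1\ot y)(N\ot1)=I^m\ot\tr^{\nu(N)}y.
\end{equation}
Indeed, if $y$ has nullity $\nu$, then either $\nu\geq\rho(N)$ and
$\tr^\nu N=Z^m$, or else $\li^{\rho(N)}y=0$; the second identity is
dual. The right-hand sides depend only on the size and rank of $N$, so
$(1\ot y)(y'\ot1)=0$ for all $y,y'\in H^0$.

Put $\alpha y=I\frp y$ and $\zeta y=y\frp Z$. The operators $\tr$,
$\li$, $\alpha$ and $\zeta$ preserve $H^0$, and by \eqref{eq:rank} they
commute there. If $M$ has positive rank and nullity, then $(\tr\li)^kM$
has rank function $\min\{\rho(M),|A|,\rho_M(A)+k\}$. Hence $\tr\li$ is
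locally nilpotent on $H^0$, and we may define on $H^0$ the operators
$$
\theta_0=(1-\tr\li)^{-1}(\zeta-\tr\alpha)\qquad\text{and}\qquad
\theta_1=(1-\tr\li)^{-1}(\alpha-\li\zeta).
$$

\begin{lem}\label{lem:type}
Let $x\in H^0$ be primitive. Then $\tr x$ and $\li x$ are primitive, and
the elements $y_{a,b}=\theta_0^a\theta_1^bx$ satisfy
$$
\delta(y_{a,b})=\sum_{i=0}^a\binom ai\,y_{a-i,b}\ot Z^i
+\sum_{j=0}^b\binom bj\,I^j\ot y_{a,b-j}.
$$
\end{lem}
\begin{proof}
Say that $y\in H^0$ has \emph{type} $(f,g)$, where $f=\sum f_iz^i$ and
$g=\sum g_jz^j$ belong to $H^0[z]$, if
$\delta(y)=\sum f_i\ot Z^i+\sum I^j\ot g_j$. Thus $x$ has type $(x,x)$.

Suppose that $y$ has type $(f,g)$. We obtain $\delta(\tr M)$ from
$\delta(M)$ by truncating the right factor of each term if that factor
has positive rank, and the left factor otherwise. Hence $\tr y$ has type
$(\tr f,\tr g)$; dually, $\li y$ has type $(\li f,\li g)$. This gives
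the first assertion. Next, multiply $\delta(y)$ on the left by
$I\ot1+1\ot I$, or on the right by $Z\ot1+1\ot Z$. By \eqref{eq:braid},
the elements $\alpha y$ and $\zeta y$ have types
$$
\bigl((\alpha+z\li)f,\ (\alpha+z)g\bigr)\qquad\text{and}\qquad
\bigl((\zeta+z)f,\ (\zeta+z\tr)g\bigr).
$$
It follows that $\theta_0y$ has type $((\theta_0+z)f,\theta_0g)$, and
$\theta_1y$ has type $(\theta_1f,(\theta_1+z)g)$. Hence $y_{a,b}$ has
type $((\theta_0+z)^a\theta_1^bx,\ \theta_0^a(\theta_1+z)^bx)$.
\end{proof}

Regard each isomorphism class $N$ as a word in the irreducible classes,
and define $s(N)\in H$ as follows. If $N$ has no large letter, and has
size $n\geq0$ and rank $r$, put
$$
s(N)=\frac{(-1)^n}{n!}\,U_{r,n}.
$$
If $N=uXv$, where $X$ is large and $u$ and $v$ are words in $I$ and $Z$
of lengths $a$ and $b$, put
$$
s(N)=\frac{(-1)^{a+b+1}}{a!\,b!}\,
\theta_0^a\,\theta_1^b\,\li^{\rho(u)}\,\tr^{\nu(v)}\,p_X.
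$$
If $N$ has two or more large letters, put $s(N)=0$.

\begin{thm}\label{thm:cofree}
For every nonempty matroid $M$,
$$
p_M=\sum(-1)^k\,s(N_1)\frp\cdots\frp s(N_k),
$$
where the sum is over all ways of cutting the word $M$ into nonempty
words $N_1,\dots,N_k$, with $k\geq1$.
\end{thm}
\begin{proof}
We first show that, for every word $N$,
\begin{equation}\label{eq:anti}
\delta(s(N))=\sum_{N=N'N''}(1\ot s(N'))(s(N'')\ot1),
\end{equation}
where $N'$ and $N''$ may be empty. If $N$ has no large letter, and has
size $n$ and rank $r$, then both sides equal
$$
\sum_{b=0}^n\frac{(-1)^n}{b!\,(n-b)!}\,
U_{\min\{b,r\},\,b}\ot U_{\max\{0,r-b\},\,n-b}.
$$
If $N=uXv$, apply Lemma \ref{lem:type} to
$x=\li^{\rho(u)}\tr^{\nu(v)}p_X$. By \eqref{eq:braid}, the cut after the
first $i$ letters of $u$ and the cut before the last $j$ letters of $v$
contribute, respectively,
$$
\frac{(-1)^{a+b+1}}{i!\,(a-i)!\,b!}\,y_{a-i,b}\ot Z^i\qquad\text{and}\qquad
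\frac{(-1)^{a+b+1}}{a!\,(b-j)!\,j!}\,I^j\ot y_{a,b-j}.
$$
By the lemma, these add up to $\delta(s(N))$. If $N$ has two or more
large letters, then in each term on the right of \eqref{eq:anti} either
one of $s(N')$ and $s(N'')$ is zero, or both lie in $H^0$. So every term
vanishes.

Now consider formal series in the free monoid of words, with
coefficients in the algebra $(H,\frp)$. Let $\Sigma=\sum_Ns(N)\,N$,
which has constant term $1$, and write $G=\Sigma^{-1}=\sum_Mg_M\,M$. For
nonempty $M$, the coefficient $g_M$ is the sum in the statement of the
theorem. Equation \eqref{eq:anti} says that
$\delta(\Sigma)=(1\ot\Sigma)(\Sigma\ot1)$. Since $\delta$,
$x\mapsto x\ot1$ and $x\mapsto1\ot x$ are algebra maps, taking inverses
gives $\delta(G)=(G\ot1)(1\ot G)$, that is,
\begin{equation}\label{eq:decon}
\delta(g_M)=\sum_{M=M'M''}g_{M'}\ot g_{M''}.
\end{equation}

Let $\eta$ be the projection of $H$ that fixes the irreducible classes
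and annihilates all others. If $M$ is irreducible, then $g_M=p_M$ and
$\eta(g_M)=M$. If $M$ is reducible, then $s(M)$ is either a multiple of
a reducible uniform matroid or an element of $\alpha H^0+\zeta H^0$, and
the other terms of $g_M$ are nontrivial free products; hence
$\eta(g_M)=0$. The map $\Phi$ is obtained by applying $\eta$ to every
factor of the iterated coproducts and multiplying the results. It thus
follows from \eqref{eq:decon} that $\Phi(g_M)=M$.
\end{proof}

For words in $I$ and $Z$ alone, this alternating sum is modeled on the
decomposition into Schubert matroids of Derksen and Fink \cite{df}.

\begin{exa}
By Example \ref{exa:D}, we have $p_D=D-2\,IZIZ+IIZZ$ and $\li p_D=0$.
Hence $p_{ID}=I\frp p_D=ID-2\,IIZIZ+U_{3,5}$. For $M=IZIIZ$, the
cuttings that produce $U_{3,5}$ have lengths $(5)$, $(1,4)$, $(4,1)$ and
$(1,3,1)$, so the coefficient of $U_{3,5}$ in $p_M$ is
$\frac1{120}-\frac1{24}-\frac1{24}+\frac16=\frac{11}{120}$. Both results
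agree with the values found by matrix inversion in
\cite[Section 6]{prim}.
\end{exa}

\section{Further work}

The formula of Theorem \ref{thm:formula} is not free of cancellation. It
confines the support of a primitive element $r_M$ to an explicit and
comparatively small set of matroids, but it does not characterize that
support, and so this problem from \cite{prim} remains open. Nor have we
computed the M\"obius function of the full weak order, or that of
$\mathcal R_M$ for reducible $M$.

Our results concern only the coalgebra structure of $H$. The product,
given by direct sum, interacts with it in characteristic $p$ through the
Frobenius map, which preserves $P(H)$. It would be interesting to
describe the corresponding coproduct on $H^*$ in terms of the generators
of Theorem \ref{thm:pres}.

\end{document}
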